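\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Leb}{Leb}

\title{\textbf{Gerber--Shiu distribution under exponential settlement delays for L\'evy insurance risk processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the ruin problem for a spectrally negative L\'evy insurance risk process whose gains and losses take effect gradually, at an exponential rate. Ruin is then the first passage below zero of the exponential moving average of the surplus, which is an integrated L\'evy-driven Ornstein--Uhlenbeck process. The setting covers the Cram\'er--Lundberg model with exponential run-off of claims and an arbitrary claim size distribution. We find a closed formula, in terms of the Laplace exponent alone, for the joint transform of the overall minimum and the time at which it is attained. From it we derive the ruin probability, the Gerber--Shiu distribution and the value of the Cram\'er--Lundberg constant. For Brownian motion this is the Wang--Uhlenbeck problem, which Marshall and Watson solved with special functions. Our proof is probabilistic and allows any L\'evy measure.
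\end{abstract}

\section{Introduction and main results}

The joint law of the time of ruin and the deficit at ruin has been a central object of risk theory since the work of Gerber and Shiu \cite{GS}. If the surplus is a spectrally negative L\'evy process and every loss takes effect at once, this law is given by scale functions; see \cite{K}. In practice losses take effect with a delay, and the literature models this in two ways.

The first is to delay the recognition of ruin, which leads to Parisian ruin. Landriault et al.\ \cite{LRZ} studied random delays. For exponential delays, Baurdoux et al.\ \cite{BPPR} computed the Gerber--Shiu distribution and pointed out the link with a surplus inspected at Poisson times \cite{AIZ}. Deterministic delays are treated in \cite{LPS,LZ}. In these models the surplus starts afresh whenever it climbs back to zero, and scale functions remain sufficient.

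The second is to delay the payments themselves. Delayed claim settlement was considered by Waters and Papatriandafylou \cite{WP}. Kl\"uppelberg and Mikosch \cite{KM} modelled gradual payment by Poisson shot noise and obtained Gaussian approximations. Br\'emaud \cite{Br} showed that the delay does not affect the Lundberg exponent, and further estimates can be found in \cite{TL}. Dassios and Zhao \cite{DZ} found an exact ruin probability in a different model, in which exponential claims are each paid in one piece after an exponential time. For gradual payment and a general claim distribution we know of no exact solution, even when each claim is paid off at a constant proportional rate.

In that basic case the cash position is the integral of an Ornstein--Uhlenbeck process, so ruin is a first passage problem for a degenerate Markov process in the plane. For Brownian noise the problem was raised by Wang and Uhlenbeck \cite{WU} in 1945. McKean \cite{M} treated the case without friction. Marshall and Watson \cite{MW1,MW2} solved the case with friction, using parabolic cylinder functions and an infinite product; see also \cite{HDL}. For noise with jumps, the results we are aware of concern stable noise without friction \cite{PS} or scaling limits \cite{HP}.

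In this paper we solve the problem for every spectrally negative L\'evy process. Theorem~\ref{main} is the counterpart of the Pollaczek--Khinchine formula, and Theorem~\ref{gs} gives the Gerber--Shiu distribution. We borrow three ingredients. The first is the idea of observing an integrated process at the zeros of its derivative, used by McKean \cite{M} and Sinai \cite{S}. The second is splitting at the minimum, in the manner of Greenwood and Pitman \cite{GP}. The third is a martingale due to Hadjiev \cite{H} and Patie \cite{P}. The new step is to differentiate the minimum, path by path, with respect to the initial condition. After an Esscher transform this relates two discount rates which differ by the settlement rate, and the resulting recursion can be solved.

The three subsections below fix the notation, describe the model and state the results. All proofs are in Section~2.

\subsection{L\'evy insurance risk processes}

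Let $X=(X_t,t\ge0)$ be a L\'evy process started from $0$, with no positive jumps, whose paths are not monotone. Its Laplace exponent is defined by $\e[\ee^{\theta X_t}]=\ee^{t\psi(\theta)}$ and has the form
\[
\psi(\theta)=\gamma\theta+\frac{\sigma^2}{2}\theta^2+\int_{(0,\infty)}\big(\ee^{-\theta z}-1+\theta z\ind_{\{z<1\}}\big)\Pi(\ud z),\qquad \re\theta\ge0 .
\]
We write $\Phi(p)$ for the largest real root of $\psi(\theta)=p$. In the bounded variation case, $X_t=ct-S_t$ with $c>0$ and $S$ a driftless subordinator.

Unless stated otherwise we assume the net profit condition
\begin{equation}\label{npc}
\psi'(0+)>0 ;
\end{equation}
Remark~\ref{nonpc} shows how to remove it. Under \eqref{npc}, $\psi'$ is positive, non-decreasing and concave on $[0,\infty)$. Its limit at infinity is $c$ in the bounded variation case and $\infty$ otherwise. The function $\Phi$ is concave, with $\Phi(0)=0$.

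We use the following standard facts, for which we refer to \cite{K}. If $f$ is continuous and $\re f\ge0$, then
\begin{equation}\label{expo}
\e\Big[\exp\int_0^t f(s)\,\ud X_s\Big]=\exp\int_0^t\psi(f(s))\,\ud s .
\end{equation}
If $\lambda$ is real and $\psi(\lambda)$ is finite, the Esscher measure $\p^\lambda$ has density $\ee^{\lambda X_t-\psi(\lambda)t}$ on $\mathcal F_t$. The same formula applies at a stopping time, on the event that it is finite. Under $\p^\lambda$ the process $X$ is spectrally negative with exponent $\psi(\lambda+\cdot)-\psi(\lambda)$. Finally, the overall infimum $\underline X_\infty$ and the time $\underline G_\infty$ at which it occurs satisfy
\begin{equation}\label{classical}
\e\big[\ee^{\theta\underline X_\infty-p\underline G_\infty}\big]=\psi'(0+)\,\frac{\Phi(p)-\theta}{p-\psi(\theta)} .
\end{equation}
For $p=0$ this is the Pollaczek--Khinchine formula.

\subsection{Ruin with exponential settlement delays}

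Fix a settlement rate $q>0$. Given $a\ge0$ and $x\in\R$, the \emph{settled surplus} is the exponential moving average of $x+X$ started from $a$,
\[
A_t=a\,\ee^{-qt}+q\int_0^t\ee^{-q(t-s)}(x+X_s)\,\ud s .
\]
Put $v=x-a$, $V_t=x+X_t-A_t$, $B_t=A_t-a$ and $Y_t=\int_0^t\ee^{qs}\ud X_s$. Then
\begin{equation}\label{VB}
V_t=\ee^{-qt}(v+Y_t),\qquad B_t=q\int_0^tV_s\,\ud s=v+X_t-V_t .
\end{equation}
Thus $V$ is an Ornstein--Uhlenbeck process driven by $X$. The pair $(V,B)$ depends on $(a,x)$ only through $v$, which we display by writing $\p_v$ and $\e_v$. The time of ruin is
\[
\tau_a=\inf\{t\ge0:a+B_t<0\}.
\]
Since $A_{\tau_a}=0$, the deficit of the underlying surplus $x+X$ at ruin is $-V_{\tau_a}$.

The model can be read in three ways.
\begin{itemize}
\item[(i)] \emph{Run-off of claims.} Let $X_t=ct-S_t$, and let claims be paid at $q$ times their unpaid balance per unit of time. With initial cash $a$ and initial unpaid claims $r$, the cash at time $t$ is
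\[
a+ct-r(1-\ee^{-qt})-\int_0^t\big(1-\ee^{-q(t-s)}\big)\ud S_s .
\]
This equals $a+B_t$ for $v=c/q-r$. It is the shot noise model of \cite{KM,Br} with exponential payment pattern.
\item[(ii)] \emph{Averaged Poisson reporting.} Parisian ruin with exponential delays, as in \cite{BPPR}, can be realised as the first time that the surplus reported at the latest Poisson($q$) inspection is negative. If $v=0$ and time $0$ counts as an inspection, $A_t$ is the conditional mean of that report given $X$.
\item[(iii)] \emph{Langevin dynamics.} The process $A$ is the position of a particle with velocity $qV$ and friction $q$, driven by L\'evy noise.
\end{itemize}

By \eqref{npc}, $B_t\to\infty$ almost surely, so we may define
\[
J=\min_{t\ge0}B_t,\qquad G=\min\{t\ge0:B_t=J\},\qquad T=\inf\{t\ge0:V_t=0\}.
\]
The ruin probability is $\p_v(\tau_a<\infty)=\p_v(J<-a)$. With the convention $\ee^{-p\infty}=0$, we set
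\[
K_v(p,\theta)=\e_v\big[\ee^{\theta J-pG}\big],\qquad K=K_0,\qquad H_v(p,\theta)=\e_v\big[\ee^{\theta B_T-pT}\big].
\]

If $B$ has a local minimum at $t>0$, then $V_{t-}\le0\le V_t$. As $V$ has no positive jumps,
\begin{equation}\label{zero}
V_t=0\quad\text{at every local minimum $t>0$ of $B$.}
\end{equation}
On $\{T<\infty\}$, let $\widetilde J$ be the minimum of $B$ over $[T,\infty)$ and let $\widetilde G$ be the first time in $[T,\infty)$ at which it is attained. By \eqref{zero}, $\{J<0\}=\{T<\infty,\widetilde J<0\}$, and $(J,G)=(\widetilde J,\widetilde G)$ whenever $J<0$ or $v\le0$. By the strong Markov property, $(\widetilde J-B_T,\widetilde G-T)$ is independent of $\mathcal F_T$ and has the law of $(J,G)$ under $\p_0$. Hence, for $p>0$,
\begin{equation}\label{split}
\e_v\big[\ee^{\theta\widetilde J-p\widetilde G}\big]=H_v(p,\theta)\,K(p,\theta).
\end{equation}
This holds for $\theta\in\ii\R$, and for all $\re\theta\ge0$ when $v\le0$.

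\subsection{Main results}

Write $\fr{y}=y-\lfloor y\rfloor$ for the fractional part of $y$. Call a pair $(p,\theta)$ \emph{admissible} if either
\[
p>0\ \text{ and }\ 0\le\re\theta<\Phi(p),\qquad\text{or}\qquad p=0,\ \ \theta\in\ii\R\ \text{ and }\ \re\psi(\theta)<0 .
\]
The last condition excludes only a discrete set of imaginary $\theta$. For admissible $(p,\theta)$ and $v\le0$, define
\begin{align}
\cH(p,\theta,v)&=\int_0^\infty\exp\Big\{(\theta+u)v-\frac1q\int_{\Phi(p)}^{\theta+u}\frac{\psi(s)-p}{s-\theta}\,\ud s\Big\}\frac{\ud u}{u},\label{defH}\\
\cE(p,\theta)&=\exp\int_0^\infty\Big(\frac{\fr{(\psi(s)-p)^+/q}}{s-\theta}-\frac{\fr{\psi(s)/q}}{s}\Big)\ud s .\label{defE}
\end{align}
The inner integral in \eqref{defH} is taken along a straight segment. The integral in \eqref{defE} is improper at infinity, and its convergence is part of our main theorem.

\begin{theorem}\label{main}
For every admissible $(p,\theta)$ and every $v\le0$,
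\begin{equation}\label{mainformula}
\e_v\big[\ee^{\theta J-pG}\big]=\frac{\psi'(0+)}{q}\,\big(\Phi(p)-\theta\big)\,\cH(p,\theta,v)\,\cE(p,\theta).
\end{equation}
\end{theorem}

Compared with \eqref{classical}, the delay replaces $1/(p-\psi(\theta))$ by $\cH\cE/q$. The factor $\cE$ is a regularised infinite product over the roots of the Lundberg equations $\psi=p+nq$. Indeed, integration by parts gives
\[
\exp\int_{\Phi(p)}^{\Phi(p+Nq)}\frac{\fr{(\psi(s)-p)/q}}{s-\theta}\,\ud s=\ee^{-\frac1q\int_p^{p+Nq}\log(\Phi(y)-\theta)\,\ud y}\prod_{n=1}^N\big(\Phi(p+nq)-\theta\big).
\]

For $v>0$, identity \eqref{split} reduces the problem to finding $H_v$. The next result expresses it through the law of $(X_t,Y_t)$, which is given by \eqref{expo}.

\begin{proposition}\label{positive}
Let $p>0$ and $\theta\in\ii\R$. Then $K(p,\theta)\ne0$, and $H_v(p,\theta)=\cH(p,\theta,v)/\cH(p,\theta,0)$ for $v\le0$. There is a constant $\kappa\neq0$ such that, for every continuous $f$ with compact support,
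\begin{equation}\label{Hv}
\int_\R f(v)H_v(p,\theta)\,\ud v=\kappa\int_0^\infty\ee^{(q-p)t}\,\e\big[\ee^{\theta(X_t-Y_t)}f(-Y_t)\big]\ud t .
\end{equation}
The value of $\kappa$ is fixed by taking $f$ supported in $(-\infty,0)$.
\end{proposition}

We turn to the Gerber--Shiu distribution. Fix $p>0$ and $\xi\in\ii\R$. For $v\in\R$ and $\theta\in\ii\R$, put
\[
\Delta_v(\theta)=-q\,\frac{\partial}{\partial\xi}\int_0^\infty\exp\Big\{-pt+\big(\theta+(\xi-\theta)\ee^{-qt}\big)v+\int_0^t\psi\big(\theta+(\xi-\theta)\ee^{-qs}\big)\ud s\Big\}\ud t ,
\]
where the derivative is taken along the imaginary axis.

\begin{theorem}\label{gs}
Let $v\in\R$. There are integrable functions $D_v$ and $M$ on $\R$ with Fourier transforms
\[
\int_\R\ee^{-\theta z}D_v(z)\,\ud z=\Delta_v(\theta),\qquad\int_\R\ee^{-\theta z}M(z)\,\ud z=\frac{\Delta_0(\theta)}{K(p,\theta)},\qquad\theta\in\ii\R .
\]
For almost every $a>0$,
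\begin{equation}\label{gsformula}
\e_v\big[\ee^{-p\tau_a+\xi V_{\tau_a}};\tau_a<\infty\big]=D_v(a)-\e_v\big[\ee^{-pG}M(a+J);\,a+J<0\big].
\end{equation}
In particular, for $\lambda>0$,
\begin{equation}\label{gszero}
\int_0^\infty\ee^{-\lambda a}\,\e_0\big[\ee^{-p\tau_a+\xi V_{\tau_a}};\tau_a<\infty\big]\ud a=K(p,\lambda)\int_0^\infty\ee^{-\lambda z}M(z)\,\ud z .
\end{equation}
\end{theorem}

The law of $(J,G)$ needed in \eqref{gsformula} is supplied by Theorem~\ref{main} when $v\le0$, and by \eqref{split} and \eqref{Hv} for almost every $v>0$. The exceptional values of $a$ and $v$ cause no loss. If $a_n\downarrow a$ and $v_n\downarrow v$, the settled surpluses decrease uniformly to their limit, so the ruin times decrease to $\tau_a$ and the left-hand side of \eqref{gsformula} converges.

For ruin probabilities the formulas simplify.

\begin{corollary}\label{cor}
\begin{enumerate}
\item For $v\le0$, the ruin probability $\p_v(J<-a)$ is determined by the characteristic function
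\begin{equation}\label{pk}
\e_v\big[\ee^{\theta J}\big]=-\frac{\psi'(0+)\,\theta}{q}\,\cH(0,\theta,v)\exp\Big\{\theta\int_0^\infty\frac{\fr{\psi(s)/q}}{s(s-\theta)}\,\ud s\Big\},
\end{equation}
where $\theta\in\ii\R$ and $\re\psi(\theta)<0$.
\item If $X$ has bounded variation, then
\begin{equation}\label{zerocap}
\p_0(\tau_0=\infty)=\frac{\psi'(0+)}{c}\exp\int_0^\infty\frac{\fr{cs/q}-\fr{\psi(s)/q}}{s}\,\ud s .
\end{equation}
Otherwise $\p_0(\tau_0=\infty)=0$.
\item Suppose that $\e[\ee^{-R'X_1}]<\infty$ and $\psi(-R)=0$ for some $R'>R>0$. Then, for every $v\in\R$,
\begin{equation}\label{cramer}
\p_v(\tau_a<\infty)\sim\Lambda\,\frac{\psi'(0+)}{|\psi'(-R)|}\,\ee^{-R(a+v)}\qquad\text{as }a\to\infty,
\end{equation}
where
\begin{equation}\label{Lambda}
\log\Lambda=\frac1q\int_{-R}^0\frac{\psi(s)}{s+R}\,\ud s-R\int_0^\infty\frac{\fr{\psi(s)/q}}{s(s+R)}\,\ud s .
\end{equation}
\end{enumerate}
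\end{corollary}

Without its exponential factor, \eqref{zerocap} is the classical survival probability with no capital. Without $\Lambda$, \eqref{cramer} is the classical Cram\'er--Lundberg approximation for the surplus started from $x=a+v$. Both terms of \eqref{Lambda} are negative. So the delay leaves the exponent unchanged, as in \cite{Br}, and is asymptotically worth an extra capital of $|\log\Lambda|/R$.

As a check, take $\psi(\theta)=\mu\theta+\sigma^2\theta^2/2$, so that $R=2\mu/\sigma^2$, and let $\alpha=\mu/(\sigma\sqrt{2q})$. The first term of \eqref{Lambda} is $-2\alpha^2$. The substitution $s=\Phi(qy)$ turns the second into $\lim_N(\sum_{n=1}^N\ell(n)-\int_0^N\ell(y)\ud y)$, where $\ell(y)=\log(1+R/\Phi(qy))=2\arsinh(\alpha/\sqrt y)$. Since $\int_0^N\ell(y)\ud y=4\alpha\sqrt N-2\alpha^2+o(1)$, we get
\[
\log\Lambda=2\alpha\,\zeta(\tfrac12)+2\sum_{n\ge1}\Big(\arsinh\frac{\alpha}{\sqrt n}-\frac{\alpha}{\sqrt n}\Big),
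\]
with $\zeta$ the Riemann zeta function. As $\mu\downarrow0$, the extra capital tends to $|\zeta(\frac12)|\,\sigma/\sqrt{2q}$. This is the Milne extrapolation length found in \cite{MW2,HDL}.

Two comments on the hypotheses are in order.

\begin{rem}\label{nonpc}
The Gerber--Shiu distribution can also be obtained when \eqref{npc} fails. Let $0<p_0<p$ and $\lambda=\Phi(p_0)$. Since $X_{\tau_a}=V_{\tau_a}-a-v$, we have for $f\ge0$
\[
\e_v\big[\ee^{-p\tau_a}f(V_{\tau_a})\big]=\ee^{\lambda(a+v)}\,\e_v^{\lambda}\big[\ee^{-(p-p_0)\tau_a-\lambda V_{\tau_a}}f(V_{\tau_a})\big],
\]
and \eqref{npc} always holds under $\p^\lambda$.
\end{rem}

\begin{rem}
No regularity of $\Pi$ is required, and claims may be heavy-tailed except in part 3 of Corollary~\ref{cor}. The method does rely on the absence of positive jumps, through \eqref{zero}, and on the exponential payment pattern. We do not treat other patterns.
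\end{rem}

\section{Proofs}

We begin with the function $\cH$. Put
\[
\nu=\frac{p-\psi(\theta)}{q},\qquad\Omega_\theta(z)=\frac1q\int_0^z\frac{\psi(\theta+s)-\psi(\theta)}{s}\,\ud s .
\]
The integrand is locally bounded because $X$ has finite mean. By Cauchy's theorem in the triangle with vertices $\theta$, $\Phi(p)$ and $\theta+u$,
\begin{equation}\label{H2}
\cH(p,\theta,v)=(\Phi(p)-\theta)^{-\nu}\,\ee^{\Omega_\theta(\Phi(p)-\theta)}\int_0^\infty u^{\nu-1}\ee^{(\theta+u)v-\Omega_\theta(u)}\,\ud u .
\end{equation}
For real $b$ and $y$, the quantity
\[
\re\psi(b+\ii y)-\psi(b)=-\frac{\sigma^2y^2}{2}-\int_{(0,\infty)}\ee^{-bz}(1-\cos yz)\,\Pi(\ud z)
\]
is non-positive and non-decreasing in $b$. Hence $\re\nu>0$ for admissible pairs. Also $\re\Omega_\theta(u)\ge\Omega_{\re\theta}(u)$, which grows at least linearly as $u\to\infty$. So the integral in \eqref{H2} converges absolutely and locally uniformly. It follows that $\cH$ is continuous on admissible pairs and analytic in $0<\re\theta<\Phi(p)$.

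Part (i) of the first lemma goes back to Hadjiev \cite{H} for $\theta=0$ and to Patie \cite{P} for the joint transform. We give the short proof in our normalisation.

\begin{lemma}\label{lemH}
\begin{itemize}
\item[(i)] For $p>0$, $0\le\theta<\Phi(p)$ and $v\le0$, we have $H_v(p,\theta)=\cH(p,\theta,v)/\cH(p,\theta,0)$. This needs only that $X$ has finite mean, of any sign.
\item[(ii)] As $p\downarrow0$, $\cH(p,0,0)\sim q/p$. For fixed $\theta\ge0$, as $p\to\infty$,
\[
\cH(p,\theta,0)\sim\Big(\frac{2\pi q}{\Phi(p)\,\psi'(\Phi(p))}\Big)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let
\begin{equation}\label{kp}
k_p(u)=\exp\Big\{-\frac1q\int_{\Phi(p)}^{\theta+u}\frac{\psi(s)-p}{s-\theta}\,\ud s\Big\},\qquad u>0 .
\end{equation}
By \eqref{VB},
\begin{multline*}
\ee^{\theta B_t-pt}\,\ee^{(\theta+u\ee^{qt})V_t}\,k_p(u\ee^{qt})\\
=k_p(u)\exp\Big\{\theta(v+X_t)+u(v+Y_t)-\int_0^t\psi(\theta+u\ee^{qs})\,\ud s\Big\},
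\end{multline*}
and this is a positive martingale by \eqref{expo}. Stop it at $T\wedge t$, take expectations, and integrate against the scale-invariant measure $\ud u/u$. We obtain
\[
\cH(p,\theta,v)=\e_v\big[\ee^{\theta B_{T\wedge t}-p(T\wedge t)}\,\cH(p,\theta,V_{T\wedge t})\big].
\]
Since $V$ has no positive jumps, $V\le0$ and $B\le0$ on $[0,T]$. The variable inside the expectation is therefore at most $\ee^{-p(T\wedge t)}\cH(p,\theta,0)$. Let $t\to\infty$.

(ii) The first assertion follows from \eqref{H2} and $\Phi(p)\sim p/\psi'(0+)$. For the second, substitute $u=(\Phi(p)-\theta)\ee^y$. Then $\cH(p,\theta,0)=\int_\R\ee^{-\chi(y)}\ud y$, where
\[
\chi(0)=\chi'(0)=0,\qquad\chi''(y)=u\,\psi'(\theta+u)/q .
\]
The function $u\mapsto\psi'(\theta+u)$ is positive, non-decreasing and concave. Hence $\ee^{-2|y|}\le\chi''(y)/\omega\le\ee^{2|y|}$, where $\omega=\chi''(0)=(\Phi(p)-\theta)\psi'(\Phi(p))/q\to\infty$. It follows that $\chi(y/\sqrt\omega)\to y^2/2$, and that $\chi(y/\sqrt\omega)\ge\ee^{-2}(|y|-1)$ once $\omega\ge1$. Dominated convergence gives $\sqrt\omega\,\cH(p,\theta,0)\to\sqrt{2\pi}$.
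\end{proof}

The second lemma collects what we need from splitting at the minimum. For $t\ge T$, let
\[
m_t=\inf\{B_s:s\le t,\ V_s=0\}.
\]

\begin{lemma}\label{lemsplit}
Let $p>0$.
\begin{itemize}
\item[(i)] For $\theta\ge0$, $K(s+p,\theta)/K(s,0)\to1$ as $s\to\infty$.
\item[(ii)] For $v\le0$ and measurable $F\ge0$,
\[
\e_v^{\Phi(p)}[F(J,G)]=\frac{\e_v\big[\ee^{\Phi(p)(J-v)-pG}F(J,G)\big]}{K(p,\Phi(p))} .
\]
\item[(iii)] There is a finite measure $n$ on $\R^2$ such that, for $v\in\R$ and bounded measurable $F$ and $g$,
\[
\e_v\int_T^\infty\ee^{-pt}F(m_t)\,g(m_t-B_t,V_t)\,\ud t=\e_v\big[\ee^{-p\widetilde G}F(\widetilde J)\big]\int g\,\ud n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $v=0$ and $\varepsilon>0$. Set $\rho_0=0$ and
\[
\rho_{k+1}=\inf\{t\ge\rho_k:V_t=0,\ B_t\le B_{\rho_k}-\varepsilon\}.
\]
By right-continuity, $V$ vanishes at each finite $\rho_k$, so $(V,B-B_{\rho_k})$ starts afresh there. As $J>-\infty$, only finitely many $\rho_k$ are finite. Let $\rho_*$ be the last of them. Then $\pi_\varepsilon=\p_0(\rho_1=\infty)>0$, and
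\begin{equation}\label{last}
\e_0[F(B_{\rho_*},\rho_*)]=\pi_\varepsilon\sum_{k\ge0}\e_0\big[F(B_{\rho_k},\rho_k);\rho_k<\infty\big].
\end{equation}
Every zero $t\in[\rho_k,\rho_{k+1})$ of $V$ satisfies $B_t>B_{\rho_k}-\varepsilon$. Therefore
\begin{equation}\label{mt}
B_{\rho_k}-\varepsilon\le m_t\le B_{\rho_k}\qquad\text{for }t\in[\rho_k,\rho_{k+1}).
\end{equation}
Since $V_G=0$, the same observation gives $\rho_*\le G$ and $J\le B_{\rho_*}<J+\varepsilon$. Now $G$ is the \emph{first} minimiser of the continuous function $B$, so
\begin{equation}\label{conv}
(B_{\rho_*},\rho_*)\longrightarrow(J,G)\qquad\text{almost surely as }\varepsilon\downarrow0 .
\end{equation}

(i) By \eqref{last}, $1/\e_0[\ee^{-s\rho_*}]=(1-\e_0[\ee^{-s\rho_1}])/\pi_\varepsilon$ is concave in $s>0$. By \eqref{conv}, so is the positive function $1/K(s,0)$. Hence
\[
\frac{s}{s+p}\le\frac{K(s+p,0)}{K(s,0)}\le1 .
\]
Next, $\{J\le-\varepsilon\}=\{\rho_1<\infty\}$, and $G\ge\rho_1>0$ on this event. The Markov property at $\rho_1$ gives
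\[
\frac{\e_0[\ee^{-sG};J\le-\varepsilon]}{K(s,0)}=\e_0[\ee^{-s\rho_1}]\longrightarrow0\qquad\text{as }s\to\infty .
\]
These two facts show that $(J,G)\to(0,0)$ in probability under the measures $\ee^{-sG}\p_0/K(s,0)$. This proves (i).

(ii) Condition \eqref{npc} holds under $\p^{\Phi(p)}$, so \eqref{last} and \eqref{conv} hold there too, with a constant $\pi'_\varepsilon$ in place of $\pi_\varepsilon$. At a zero of $V$ we have $X=B$. Applying the Esscher transform to each term of \eqref{last}, we get for bounded continuous $F$
\[
\e_0^{\Phi(p)}[F(B_{\rho_*},\rho_*)]=\frac{\pi'_\varepsilon}{\pi_\varepsilon}\,\e_0\big[\ee^{\Phi(p)B_{\rho_*}-p\rho_*}F(B_{\rho_*},\rho_*)\big].
\]
The choice $F=1$ shows that $\pi'_\varepsilon/\pi_\varepsilon\to1/K(p,\Phi(p))$, and \eqref{conv} then gives the claim for $v=0$. For $v<0$, the time $T$ is finite under both measures because $B_t\to\infty$. The claim follows from the Markov property and the Esscher transform at $T$, where $X_T=B_T-v$.

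(iii) For bounded continuous $F$ and $g$, the Markov property at $\rho_k$ and \eqref{last} give
\begin{multline*}
\e_0\sum_{k\ge0}\int_{\rho_k}^{\rho_{k+1}}\ee^{-pt}F(B_{\rho_k})\,g(B_{\rho_k}-B_t,V_t)\,\ud t\\
=\e_0\big[\ee^{-p\rho_*}F(B_{\rho_*})\big]\cdot\frac1{\pi_\varepsilon}\,\e_0\int_0^{\rho_1}\ee^{-pt}g(-B_t,V_t)\,\ud t .
\end{multline*}
Let $\varepsilon\downarrow0$ and use \eqref{mt} and \eqref{conv}. The choice $F=1$ shows that the second factor on the right converges to
\begin{equation}\label{defn}
\int g\,\ud n:=\frac{1}{K(p,0)}\,\e_0\int_0^\infty\ee^{-pt}g(m_t-B_t,V_t)\,\ud t .
\end{equation}
This proves (iii) for $v=0$ and continuous $F,g$, hence for measurable ones. The general case follows from the Markov property at $T$.
\end{proof}

The third lemma is the key step. It links the discount rates $p$ and $p+q$.

\begin{lemma}\label{key}
For $p>0$, $0\le\theta<\Phi(p)$ and $v<0$,
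\[
K_0(p,\theta)-\ee^{-\theta v}K_v(p,\theta)=\big(\Phi(p)-\theta\big)\int_v^0\ee^{-\theta y}K_y(p+q,\theta)\,\ud y .
\]
\end{lemma}

\begin{proof}
Work under $\p^{\Phi(p)}$. Construct the processes for all initial values $y$ from the same path of $X$, and indicate $y$ by a superscript. By \eqref{VB}, $B^y_t=B^0_t+y(1-\ee^{-qt})$. Thus
\[
j(y):=J^y-y=\min_{t\ge0}\big(B^0_t-y\,\ee^{-qt}\big)
\]
is a concave Lipschitz function of $y$. Taking $t=G^y$ in the formula for $j(z)$ gives
\[
j(z)\le j(y)-(z-y)\,\ee^{-qG^y}\qquad\text{for all }y,z .
\]
Hence $j'(y)=-\ee^{-qG^y}$ wherever $j$ is differentiable. With $\lambda=\Phi(p)-\theta>0$, we deduce that
\[
\ee^{-\lambda j(0)}-\ee^{-\lambda j(v)}=\lambda\int_v^0\ee^{-\lambda j(y)-qG^y}\,\ud y .
\]
By Lemma~\ref{lemsplit}(ii), for $y\le0$ and $s\ge0$,
\[
\e^{\Phi(p)}\big[\ee^{-\lambda j(y)-sG^y}\big]=\frac{\ee^{-\theta y}K_y(p+s,\theta)}{K(p,\Phi(p))}<\infty .
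\]
Take expectations in the preceding identity and use this with $s=0$ and $s=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $p>0$ and $0\le\theta<\Phi(p)$. Define
\begin{equation}\label{defQ}
Q(p,\theta)=\frac{K(p,\theta)}{(\Phi(p)-\theta)\,\cH(p,\theta,0)} .
\end{equation}
By \eqref{split} and Lemma~\ref{lemH}(i),
\begin{equation}\label{KQ}
K_v(p,\theta)=(\Phi(p)-\theta)\,\cH(p,\theta,v)\,Q(p,\theta),\qquad v\le0 .
\end{equation}
So we have to show that $Q=\psi'(0+)\cE/q$.

Let
\[
I=\int_{\Phi(p)}^{\Phi(p+q)}\frac{(\psi(s)-p)/q}{s-\theta}\,\ud s .
\]
From \eqref{kp} we see that $u\,k_p(u)=(\Phi(p+q)-\theta)\,\ee^{-I}k_{p+q}(u)$. Consequently
\[
\frac{\partial}{\partial v}\Big(\ee^{-\theta v}\cH(p,\theta,v)\Big)=(\Phi(p+q)-\theta)\,\ee^{-I}\,\ee^{-\theta v}\cH(p+q,\theta,v).
\]
Insert \eqref{KQ} in Lemma~\ref{key} and differentiate in $v$. After cancelling the common factors we are left with
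\[
Q(p,\theta)=\ee^{I}\,Q(p+q,\theta).
\]
Iterating $N$ times,
\begin{equation}\label{iter}
Q(p,\theta)=Q(p+Nq,\theta)\exp\int_{\Phi(p)}^{\Phi(p+Nq)}\frac{\fr{(\psi(s)-p)/q}}{s-\theta}\,\ud s .
\end{equation}

Take $\theta=0$ and let $p\downarrow0$. Then $K(p,0)\to1$, so $Q(p,0)\to\psi'(0+)/q$ by Lemma~\ref{lemH}(ii). The bound
\begin{equation}\label{dom}
\fr{(\psi(s)-p)^+/q}\le\min\{1,\psi(s)/q\}
\end{equation}
allows us to pass to the limit in \eqref{iter}, and we obtain
\begin{equation}\label{iter0}
\frac{\psi'(0+)}{q}=Q(Nq,0)\exp\int_0^{\Phi(Nq)}\frac{\fr{\psi(s)/q}}{s}\,\ud s .
\end{equation}

Now divide \eqref{iter} by \eqref{iter0} and let $N\to\infty$. By concavity of $\Phi$ and $\psi'$, for each fixed $b\ge0$,
\begin{equation}\label{slow}
\frac{\Phi(b+Nq)}{\Phi(Nq)}\to1,\qquad\frac{\psi'(\Phi(b+Nq))}{\psi'(\Phi(Nq))}\to1 .
\end{equation}
Together with Lemma~\ref{lemH}(ii) and Lemma~\ref{lemsplit}(i), this gives $Q(p+Nq,\theta)/Q(Nq,0)\to1$. By \eqref{slow} again, replacing the two upper limits of integration by any common point of $[\Phi(Nq),\Phi(Nq+q)]$ changes the integrals by $o(1)$. Hence the integral in \eqref{defE} converges, and $Q(p,\theta)=\psi'(0+)\cE(p,\theta)/q$. This proves \eqref{mainformula} for real $\theta$ and $p>0$.

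For complex $\theta$ we have
\begin{equation}\label{E2}
\cE(p,\theta)=\cE(p,0)\exp\Big\{\theta\int_{\Phi(p)}^\infty\frac{\fr{(\psi(s)-p)/q}}{s(s-\theta)}\,\ud s\Big\},
\end{equation}
where the integral converges absolutely. Both sides of \eqref{mainformula} are thus analytic in $0<\re\theta<\Phi(p)$ and continuous up to the imaginary axis. So the identity holds for all admissible pairs with $p>0$. Finally let $p\downarrow0$ with $\theta$ imaginary. We have $\cE(p,0)=qQ(p,0)/\psi'(0+)\to1=\cE(0,0)$. By \eqref{dom} and \eqref{E2}, $\cE(p,\theta)\to\cE(0,\theta)$, and the case $p=0$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{positive}]
By \eqref{H2} and uniqueness of Laplace transforms, $\cH(p,\theta,\cdot)$ does not vanish identically on $(-\infty,0]$. By Theorem~\ref{main}, neither does $K_v=H_vK$. Hence $K(p,\theta)\ne0$, and $H_v=K_v/K=\cH(p,\theta,v)/\cH(p,\theta,0)$ for $v\le0$.

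To prove \eqref{Hv}, write $H(v)=H_v(p,\theta)$ and
\[
\cP_tg(v)=\e_v\big[\ee^{\theta B_t-pt}g(V_t)\big],\qquad h_t=H-\cP_tH .
\]
Let $h^0_t$ denote $h_t$ in the case $\theta=0$. We shall show that $h_t/t$ concentrates at the origin as $t\downarrow0$. With $d_t=\inf\{s\ge t:V_s=0\}$ we have $\cP_tH(v)=\e_v[\ee^{\theta B_{d_t}-pd_t}]$. As $d_t=T$ on $\{T>t\}$,
\begin{equation}\label{ht}
h_t(v)=\e_v\big[\ee^{\theta B_T-pT}h_{t-T}(0);T\le t\big],\qquad h_s(0)=\e_0\big[1-\ee^{\theta B_{d_s}-pd_s}\big].
\end{equation}
In particular $0\le h^0_t(v)\le\p_v(T\le t)$.

We first compare $h_t$ with $h_t^0$. Let $\eta=\inf\{t:|V_t|>1\}$. On $\{d_s\le\eta\}$ we have $|B_{d_s}|\le qd_s$, so
\[
\big|1-\ee^{\theta B_{d_s}-pd_s}\big|\le(1+q|\theta|/p)\big(1-\ee^{-pd_s}\big).
\]
On $\{\eta<d_s\}$ the left-hand side is at most $2$. The Markov property at $\eta$ gives $h^0_s(0)\ge\delta\,\p_0(\eta<d_s)$, where $\delta=\inf_{|y|\ge1}\e_y[1-\ee^{-pT}]$. Here $\delta>0$, because for $|y|\ge1$ the time $T$ is at least the exit time of $Y$ from $(-1,1)$. Therefore $|h_s(0)|\le Ch^0_s(0)$ with $C$ independent of $s$. By \eqref{ht},
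\begin{equation}\label{compare}
|h_t|\le C\,h^0_t .
\end{equation}

Next we bound the mass away from the origin. Let $\mathcal R_t=\{Y_s:s\le t\}$, so that $T\le t$ if and only if $-v\in\mathcal R_t$. The Markov property at the exit time of $Y$ from $[-\varepsilon,\varepsilon]$ gives
\[
\int_{|v|>\varepsilon}h^0_t(v)\,\ud v\le\e\big[\Leb(\mathcal R_t\setminus[-\varepsilon,\varepsilon])\big]\le\ee^{qt}\,\p\Big(\sup_{s\le t}|Y_s|\ge\varepsilon\Big)\,\e[\Leb(\mathcal R_t)].
\]
Let $Y^\circ$ be defined like $Y$, after removing from $X$ its jumps of size at least $1$. Doob's inequality for the martingale part of $Y^\circ$ shows that the probability above is $O(t)$. Cutting the path at the removed jumps, which are independent of $Y^\circ$, we also get
\[
\e[\Leb(\mathcal R_t)]\le2\big(1+t\,\Pi([1,\infty))\big)\,\e\Big[\sup_{s\le t}|Y_s^\circ|\Big]\longrightarrow0 .
\]
Thus, for every $\varepsilon>0$,
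\begin{equation}\label{away}
\int_{|v|>\varepsilon}h^0_t(v)\,\ud v=o(t)\qquad\text{as }t\downarrow0 .
\end{equation}

The change of variable $y=\ee^{-qs}(v+Y_s)$ shows that $\int f\,\cP_sg\,\ud v=\int g\,\cP^*_sf\,\ud y$ for bounded $g$, where
\[
\cP_s^*f(y)=\ee^{(q-p)s}\,\e\big[\ee^{\theta(X_s-Y_s+(\ee^{qs}-1)y)}f(\ee^{qs}y-Y_s)\big].
\]
The map $s\mapsto\cP^*_sf$ is right-continuous in $L^1(\R)$. For $N>0$, the function $f_N=\int_0^N\cP_s^*f\,\ud s$ is bounded and continuous. By the semigroup property,
\begin{equation}\label{weak}
\frac1t\int h_t\,f_N\,\ud v=\frac1t\int_0^t\!\!\int f\,(\cP_sH-\cP_{N+s}H)\,\ud v\,\ud s\xrightarrow[t\downarrow0]{}\int f\,(H-\cP_NH)\,\ud v .
\end{equation}
Apply this with $\theta=0$, $f\ge0$ and $f(0)>0$. Then $f_N\ge0$ and $f_N(0)>0$, so \eqref{weak} and \eqref{away} show that $t^{-1}\int h_t^0\,\ud v$ stays bounded.

Return to general $\theta$ and $f$. By \eqref{compare}, $t^{-1}\int h_t\,\ud v$ has a limit $\kappa$ along some sequence $t\downarrow0$. By \eqref{compare} and \eqref{away}, the left-hand side of \eqref{weak} tends to $\kappa f_N(0)$ along that sequence. Since $|\cP_NH|\le\ee^{-pN}$, letting $N\to\infty$ gives \eqref{Hv}. We have $\kappa\ne0$ because $H(0-)=1$. Applying the result with $\theta=0$ and $|f|$ shows that the integral in \eqref{Hv} converges absolutely.
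\end{proof}

\begin{proof}[Proof of Theorem~\ref{gs}]
Let $w(y)=-qy\,\ee^{\xi y}$, and define two complex measures on $\R$ by
\[
D_v(\ud z)=\e_v\int_0^\infty\ee^{-pt}w(V_t)\ind_{\{-B_t\in\ud z\}}\ud t,\qquad M(\ud z)=\int_{y\in\R}w(y)\,n(\ud z,\ud y),
\]
with $n$ as in \eqref{defn}. They are finite because $\e_v|V_t|$ grows at most linearly in $t$.

They are also absolutely continuous. By right-continuity, $\{t:V_t\ne0\}$ is a countable union of intervals on which $V$ keeps its sign. On each of them $m$ is constant, and $B$ is strictly monotone with $\ud B_t=qV_t\,\ud t$. The change of variable $z=-B_t$, or $z=m_t-B_t$, shows that null sets receive no mass. We denote the densities by $D_v$ and $M$ as well.

By \eqref{expo} and \eqref{VB}, the exponential in the definition of $\Delta_v$ equals $\ee^{-pt}\e_v[\ee^{\theta B_t+\xi V_t}]$. So $D_v$ has transform $\Delta_v$. Writing $-B_t=(m_t-B_t)-m_t$ and using Lemma~\ref{lemsplit}(iii), we find
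\begin{equation}\label{D0}
D_0(a)=\e_0\big[\ee^{-pG}M(a+J)\big]\qquad\text{for almost every }a\in\R .
\end{equation}
Hence $M$ has transform $\Delta_0/K$.

Let $\underline B_t=\min_{s\le t}B_s$. Since $B$ is locally Lipschitz, $\ud\underline B_t=qV_t\ind_{\{B_t=\underline B_t\}}\ud t$. Moreover $a\mapsto\tau_a$ is the right-continuous inverse of $-\underline B$. The time change formula gives, as measures on $a>0$,
\[
\e_v\big[\ee^{-p\tau_a+\xi V_{\tau_a}};\tau_a<\infty\big]\ud a=\e_v\int_0^\infty\ee^{-pt}w(V_t)\ind_{\{-B_t\in\ud a,\ B_t=\underline B_t\}}\ud t .
\]
Suppose that $B_t<0$. If $B_t>\underline B_t$, the minimum over $[0,t]$ is attained in $(0,t)$, at a zero of $V$ by \eqref{zero}. So $B_t>\underline B_t$ if and only if $t\ge T$ and $m_t-B_t<0$. The right-hand side above is therefore
\[
D_v(a)\,\ud a-\e_v\int_T^\infty\ee^{-pt}w(V_t)\ind_{\{-B_t\in\ud a,\ m_t-B_t<0\}}\ud t .
\]
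By Lemma~\ref{lemsplit}(iii), the subtracted term equals $\e_v[\ee^{-p\widetilde G}M(a+\widetilde J);a+\widetilde J<0]\,\ud a$. Here we may replace $(\widetilde J,\widetilde G)$ by $(J,G)$, since $a>0$. This proves \eqref{gsformula}.

For $v=0$, \eqref{D0} turns the right-hand side of \eqref{gsformula} into $\e_0[\ee^{-pG}M(a+J);a+J\ge0]$. Taking Laplace transforms in $a$ gives \eqref{gszero}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part 1 is the case $p=0$ of Theorem~\ref{main}.

For part 2, note that $\p_0(\tau_0=\infty)=\p_0(G=0)=\lim_NK(Nq,0)$. Put $z=\Phi(Nq)$. By \eqref{defQ}, \eqref{iter0} and Lemma~\ref{lemH}(ii),
\[
K(Nq,0)\sim\psi'(0+)\Big(\frac{2\pi z}{q\,\psi'(z)}\Big)^{1/2}\exp\Big\{-\int_0^z\frac{\fr{\psi(s)/q}}{s}\,\ud s\Big\}.
\]
The integral
\[
\int_{\Phi(q)}^\infty\frac{\fr{\psi(s)/q}-\frac12}{s}\,\ud s=\int_q^\infty\Big(\fr{y/q}-\frac12\Big)\frac{\Phi'(y)}{\Phi(y)}\,\ud y
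\]
converges by Dirichlet's test, since $\Phi'/\Phi$ decreases to $0$. So $K(Nq,0)$ is of order $\psi'(z)^{-1/2}$, which tends to $0$ in the unbounded variation case. In the bounded variation case $\psi'(z)\to c$, and Stirling's formula gives
\[
\exp\int_0^z\frac{\fr{cs/q}}{s}\,\ud s\sim\Big(\frac{2\pi cz}{q}\Big)^{1/2}.
\]
This yields \eqref{zerocap}.

For part 3, write $C=\psi'(0+)/|\psi'(-R)|$ and take $v=0$ first. Then $J\ge\underline X_\infty$, and Lundberg's inequality gives
\begin{equation}\label{lundberg}
\p_0(J<-b)\le\ee^{-Rb},\qquad b\in\R .
\end{equation}
So $K(0,\theta)$ is analytic for $\re\theta>-R$. By \eqref{H2}, with $\nu=-\psi(\theta)/q$, the right-hand side of \eqref{pk} equals
\[
-\frac{\psi'(0+)\theta}{q}\,(-\theta)^{-\nu}\,\ee^{\Omega_\theta(-\theta)}\,\cE(0,\theta)\Big(\frac1\nu+\int_0^\infty u^{\nu-1}\big(\ee^{-\Omega_\theta(u)}-\ind_{\{u<1\}}\big)\ud u\Big).
\]
This expression is analytic on the open set where $\re\theta>-R'$, $\theta\notin[0,\infty)$, $\re\nu>-1$ and $\nu\ne0$. That set contains the admissible imaginary points and the strip $-R<\re\theta<0$, so the expression agrees with $K(0,\theta)$ on the strip.

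The set also contains every point $-R+\ii y$ with $y\neq0$. Indeed $\re\nu\ge0$ there. If $\psi(-R+\ii y)=0$, then $X$ would stay in a lattice under $\p^{-R}$, which is impossible for a non-monotone process with no positive jumps.

At $\theta=-R$ the expression has a simple pole with residue $RC\,\ee^{\Omega_{-R}(R)}\cE(0,-R)=RC\Lambda$. Consider the non-decreasing function $U(z)=\e_0[\ee^{-(R+1)J};-J\le z]$. Its Laplace--Stieltjes transform is $K(0,s-R-1)$ for $\re s>1$. After subtracting $RC\Lambda/(s-1)$, this transform extends continuously to $\re s=1$. The Wiener--Ikehara theorem \cite[Section III.4]{Ko} gives $U(z)\sim RC\Lambda\,\ee^z$. Integrating by parts,
\[
\p_0(J<-a)=\int_{(a,\infty)}\ee^{-(R+1)z}\,\ud U(z)\sim C\Lambda\,\ee^{-Ra}.
\]

For general $v$, apply the Markov property at $T$, and use \eqref{lundberg} for dominated convergence. We obtain
\[
\lim_{a\to\infty}\ee^{Ra}\,\p_v(J<-a)=C\Lambda\,\e_v\big[\ee^{-RB_T};T<\infty\big]=C\Lambda\,\ee^{-Rv}\,\p^{-R}_v(T<\infty).
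\]
It remains to show that the last probability is $1$. Under $\p^{-R}$ we have $B_t\to-\infty$, so $V$ enters $(-\infty,0)$. For $y\le0$, Lemma~\ref{lemH}(i) and \eqref{H2}, applied under $\p^{-R}$ with $\theta=0$, give
\[
\e_y^{-R}\big[\ee^{-pT}\big]=\frac{\int_0^\infty u^{p/q-1}\ee^{uy-\Omega_{-R}(u)}\,\ud u}{\int_0^\infty u^{p/q-1}\ee^{-\Omega_{-R}(u)}\,\ud u}.
\]
As $p\downarrow0$ both integrals are asymptotic to $q/p$, so the ratio tends to $1$. This proves \eqref{cramer}.
\end{proof}

\end{document}
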